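# The random Lie–Trotter–Kato formula on all separable Hadamard spaces, without Lipschitz continuity or independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pischke proved that random products of proximal maps converge almost surely to the gradient flow of the mean function. His theorems require i.i.d. samples, Lipschitz integrands, and a Hadamard space that is locally compact or has Hilbertian tangent cones. We prove the formula on every separable Hadamard space, and on CAT(κ) spaces of small diameter. The integrand may be extended-valued, the samples may be stationary ergodic or pairwise independent, and convergence is uniform in the number of passes through the sample. For Lipschitz integrands and i.i.d. samples in Hadamard spaces we obtain the optimal rate. We also prove a strong law for Mosco convergence and answer two questions of Pischke on inductive means.

## 1. Introduction

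### Setting

Throughout, $(X,d)$ is a complete separable CAT(κ) space with $\kappa\ge0$. If $\kappa>0$, we assume $\operatorname{diam}X<\pi/(2\sqrt\kappa)$. Thus for $\kappa=0$, $X$ is an arbitrary separable Hadamard space. For a proper convex lower semicontinuous (lsc) function $\varphi$ and $h>0$, write
$$J_h^\varphi x=\operatorname*{argmin}_{z\in X}\Big\{\varphi(z)+\frac{d^2(x,z)}{2h}\Big\}.$$

Let $(E,\mathcal E,\mu)$ be a complete probability space. Let $f:E\times X\to(-\infty,\infty]$ be jointly measurable, with each $f_e=f(e,\cdot)$ proper, convex and lsc. Our only further assumption on $f$ is:

**(I)** There are $o\in X$, $r>0$ and $b\in L^1(\mu)$ such that, for almost every $e$, we have $f_e(o)\le b(e)$ and $f_e\ge -b(e)$ on the ball $\bar B(o,r)$.

Put $F=\int f_e\,d\mu(e)$ and $J^e_h=J_h^{f_e}$. The gradient flow of $F$ is
$$S_tx=\lim_{k\to\infty}(J^F_{t/k})^kx,\qquad x\in\overline{\operatorname{dom}F}.$$
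The existence of this limit is known [16, 17], and it also follows from Section 4. For random variables $\xi_1,\xi_2,\dots$ with common law $\mu$, define
$$P^t_{n,m}=\big(J^{\xi_n}_{t/(nm)}\circ\dots\circ J^{\xi_1}_{t/(nm)}\big)^m .$$
This product makes $m$ passes through the first $n$ samples.

### Previous results

For a fixed finite sum of convex functions, the product formula is due to Kato and Masuda [13] in Hilbert spaces and to Stojković [19] in Hadamard spaces. Ohta and Pálfia [17] proved a CAT(1) version under additional hypotheses.

To my knowledge, the best results for random products in metric spaces are those of Pischke [18, Theorems 7.5, 7.8, 7.10]. He assumes that the $\xi_i$ are i.i.d., that $f(\cdot,o)$ is integrable, and that each $f_e$ is globally $L(e)$-Lipschitz. He proves that almost surely $P^t_{n,n}x\to S_tx$ for all $t$ and $x$, in two cases:

* $X$ is a separable Hadamard space whose tangent cones are all Hilbert spaces, $\mu$ is separable, and $L\in L^2$. This is his main theorem.
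* $X$ is a separable Hilbert space or a locally compact Hadamard space, and $L\in L^1$.

In both cases (I) holds with $r=1$ and $b=|f(\cdot,o)|+L$. No rate is given for this convergence.

In $\mathbb R^N$, Bianchi, Hachem and Salim [6] proved convergence in law of the one-pass i.i.d. scheme, for general maximal monotone operators. They use moment assumptions and, when the domains vary, linear regularity of the domains.

### New results

Call $(\xi_i)$ **admissible** if every $\xi_i$ has law $\mu$ and the sequence is either stationary ergodic or pairwise independent.

**Theorem A.** Assume (I), and let $(\xi_i)$ be admissible. Then almost surely, for all $x\in\overline{\operatorname{dom}F}$ and all $T>0$,
$$\lim_{n\to\infty}\ \sup_{m\ge1}\ \sup_{0<t\le T}\ d\big(P^t_{n,m}x,\ S_tx\big)=0 .$$

Taking $m=n$ gives all three theorems of [18], with no condition on tangent cones, no local compactness, no Lipschitz condition and no separability of $\mu$. Taking $m=1$ uses $n$ proximal steps instead of $n^2$. The functions $f_e$ may encode random constraints, and no regularity of their domains is needed.

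The case $\kappa>0$ addresses the question about upper curvature bounds raised in the introduction of [18]. Theorem A also contains Stojković's resolvent formula for separable spaces, since a periodic sequence with uniformly random phase is stationary ergodic.

**Theorem B.** Let $X$ be a Hadamard space and let $(\xi_i)$ be i.i.d. Suppose that $f(\cdot,o)$ is integrable and that $f_e$ is $L(e)$-Lipschitz. For all $x\in X$, $t>0$ and $n,m\ge1$:

1. If $L\in L^2$, then $\mathbb E\,d^2(P^t_{n,m}x,S_tx)\le(2+4/m)\,t^2\|L\|_2^2/n$.
2. If $L\in L^p$ with $1\le p\le2$, then $\mathbb E\,d(P^t_{n,m}x,S_tx)\le5t\|L\|_p\,n^{1/p-1}$.

Both bounds are optimal up to absolute constants, already for $X=\mathbb R$.

**Corollary C.** Let $X$ be a Hadamard space. Under the hypotheses of Theorem A, almost surely $F_n=\frac1n\sum_{i\le n}f_{\xi_i}$ Mosco converges to $F$, and $J^{F_n}_\lambda x\to J^F_\lambda x$ for all $x\in X$ and $\lambda>0$.

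In Hilbert spaces, an i.i.d. Mosco strong law is due to King and Wets [14]. The metric-space laws of [3, 8, 15] give epi-convergence, which does not imply convergence of proximal maps without local compactness. Pischke obtained convergence of proximal maps under the hypotheses of his main theorem.

The *inductive means* of a sequence $(Y_i)$ in a Hadamard space are defined by $s_1=Y_1$ and $s_k=(1-\frac1k)s_{k-1}\oplus\frac1kY_k$. That is, $s_k$ lies at fraction $1/k$ of the geodesic from $s_{k-1}$ to $Y_k$.

**Corollary D.** Let $X$ be a Hadamard space.

1. If the $Y_i\in L^1(\Omega;X)$ are pairwise independent and identically distributed, then $s_n$ converges almost surely to the barycenter of their law.
2. Let $\tau$ be a measure-preserving map of a probability space $\Omega$, with invariant σ-algebra $\mathcal I$. If $Y\in L^1(\Omega;X)$ and $Y_i=Y\circ\tau^i$, then $s_n\to\mathbb E[Y\mid\mathcal I]$ almost surely, with conditional expectation in the sense of Sturm [20].

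This answers Questions 3.9 and 3.8 of [18]. The i.i.d. case is due to Sturm [21] for bounded variables and to Yokota [22] for integrable ones. Ergodic rotations of compact groups were treated in [2].

### Method

The proof in [18] writes a subgradient of $F$ as an average of subgradients of the $f_e$, and this is why it needs linear tangent cones. We instead bound $f$ from below by finite sums $\sum_l\phi_l(e)\psi_l(z)$ whose means almost support $F$ (Section 3). This reduces the theorem to countably many scalar averaging statements.

Without a Lipschitz bound, we control only the sum of the squared steps of the iteration. So the scalar averaging has to hold in a dual norm adapted to that sum (Sections 4 and 5). Section 8 shows that (I) cannot be dropped and that equidistribution of the samples is not enough.

## 2. Preliminaries

Geodesics in $X$ are unique, and we parametrize them by $[0,1]$. We use two standard facts; see [17, §2.2].

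First, there is $c\in(0,1]$, with $c=1$ in Hadamard spaces, such that for every geodesic $\gamma$ and every point $p$,
$$d^2(p,\gamma_s)\le(1-s)d^2(p,\gamma_0)+s\,d^2(p,\gamma_1)-c\,s(1-s)d^2(\gamma_0,\gamma_1).\tag{1}$$
In particular, closed balls are convex.

Second, put $\langle p,z\rangle_w=d(w,p)\,d(w,z)\cos\angle_w(p,z)$, interpreted as $0$ if $p=w$ or $z=w$. This quantity is symmetric in $p$ and $z$. For the geodesic $\gamma$ from $w$ to $z$, the first variation formula says
$$\lim_{s\downarrow0}\frac{d^2(p,\gamma_s)-d^2(p,w)}{s}=-2\langle p,z\rangle_w.\tag{2}$$

Together, (1) and (2) give
$$2\langle p,z\rangle_w\ge d^2(w,p)+c\,d^2(w,z)-d^2(p,z).\tag{3}$$
By symmetry, (3) also holds with $p$ and $z$ exchanged on the right.

Discard a null set so that (I) holds for every $e$, with $b$ finite. If $d(o,z)>r$, convexity along the geodesic from $o$ to $z$ gives $f_e(z)\ge-2b(e)d(o,z)/r$. Hence, with $a=\max(1,2/r)\,b\in L^1$,
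$$f_e(o)\le a(e),\qquad f_e(z)\ge-a(e)\big(1+d(o,z)\big)\quad\text{for all }z\in X.\tag{4}$$
Write $\bar\phi=\int\phi\,d\mu$. The function $F$ is well defined, proper and convex, and it satisfies (4) with $\bar a$ in place of $a(e)$. It is lsc by Fatou's lemma.

Let $\varphi$ be $F$ or one of the $f_e$. By (1) and (4), minimizing sequences for $\varphi+d^2(w,\cdot)/(2h)$ are Cauchy. So $p=J_h^\varphi w$ exists and is unique. Moving from $p$ towards $z$ and using (2) gives $h(\varphi(z)-\varphi(p))\ge\langle w,z\rangle_p$. By (3),
$$d^2(p,z)+c\,d^2(p,w)\le d^2(w,z)+2h\big(\varphi(z)-\varphi(p)\big)\quad\text{for all }z\in X.\tag{5}$$
This is the key inequality of Ohta and Pálfia [17, Lemma 3.1].

The Moreau envelope $\varphi^h(w)=\varphi(p)+d^2(w,p)/(2h)$ is continuous in $w$, and it increases to $\varphi(w)$ as $h\downarrow0$ [1, §3.1]. Since $\mu$ is complete and $X$ is Polish, the measurable projection theorem shows that $f_e^h(w)$ and $J^e_hw$ are measurable in $e$.

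## 3. Minorants of finite rank

Let $B$ be a closed ball centered at $o$. A function $g:E\times B\to\mathbb R$ has **finite rank** if it is a finite sum
$$g_e(z)=\sum_l\phi_l(e)\psi_l(z),$$
where each $\phi_l$ is integrable and each $\psi_l$ is Lipschitz on $B$. We call the $\phi_l$ its coefficients.

For $y=J^F_\lambda x$, inequality (5) says that $F\ge\ell_{x,\lambda}$, where
$$\ell_{x,\lambda}(z)=F(y)+\frac{c\,d^2(x,y)+d^2(y,z)-d^2(x,z)}{2\lambda}.$$

**Lemma 1.** For every $x\in X$, all $\lambda,\varepsilon>0$ and every such ball $B$, there is $g$ of finite rank such that, on $B$,
$$g_e\le f_e\ \text{ for all }e,\qquad\int g_e\,d\mu(e)\ge\ell_{x,\lambda}-\varepsilon .$$

*Proof.* Enlarge $B$ so that it contains $x$ and $y$, and replace $X$ by $B$. The point $y$ still minimizes $\Psi=F+d^2(x,\cdot)/(2\lambda)$. So we may assume $\operatorname{diam}X\le D$ for some $0<D<\infty$. All envelopes and proximal maps in this proof refer to this bounded space.

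We regularize and apply Ekeland's principle, as in the usual proofs of approximate sum rules for subdifferentials.

*Step 1: regularization.* For $\eta>0$ we have $-a(e)(1+D)\le f_e^\eta\le a(e)+D^2/(2\eta)$, and $f_e^\eta$ is $D/\eta$-Lipschitz. Hence
$$\Psi_\eta(z)=\int f_e^\eta(z)\,d\mu(e)+\frac{d^2(x,z)}{2\lambda}$$
is bounded and continuous. By monotone convergence, $\Psi_\eta\uparrow\Psi$ as $\eta\downarrow0$. So $M_\eta=\inf\Psi_\eta$ increases to some $M_0\le\Psi(y)$.

Ekeland's variational principle [9] gives a point $w=w_\eta$ with
$$\Psi_\eta(w)\le M_\eta+\eta,\qquad\Psi_\eta(z)\ge\Psi_\eta(w)-\eta\,d(w,z)\quad\text{for all }z.\tag{6}$$
Put
$$p_e=J^e_\eta w,\qquad\delta_\eta=\frac1{2\eta}\int d^2(p_e,w)\,d\mu .$$
Using $p_e$ as a competitor in the definition of $f_e^{2\eta}(w)$, we get
$$M_{2\eta}\le\Psi_{2\eta}(w)\le M_\eta+\eta-\delta_\eta/2.$$
Therefore $\delta_\eta\to0$, and so
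$$\varepsilon_\eta:=M_0-M_\eta+\delta_\eta+\eta D\to0\qquad\text{as }\eta\downarrow0.$$

*Step 2: a minorant.* Define
$$g^\eta_e(z)=f_e(p_e)+\frac{d^2(p_e,z)-d^2(w,z)}{2\eta},\qquad G_\eta=\int g_e^\eta\,d\mu .$$
The function $e\mapsto f_e(p_e)$ is integrable, since it differs from $f_e^\eta(w)$ by a bounded function. By (5), $g^\eta_e\le f_e$.

Let $\gamma$ be the geodesic from $w$ to $z$. We have $f_e^\eta(\gamma_s)\le f_e(p_e)+d^2(p_e,\gamma_s)/(2\eta)$, with equality at $s=0$. So (6) gives
$$-\eta sD\le\int\frac{d^2(p_e,\gamma_s)-d^2(p_e,w)}{2\eta}\,d\mu+\frac{d^2(x,\gamma_s)-d^2(x,w)}{2\lambda}.$$
Divide by $s$ and let $s\downarrow0$. The difference quotients are bounded, so (2) yields
$$\frac1\eta\int\langle p_e,z\rangle_w\,d\mu+\frac1\lambda\langle x,z\rangle_w\le\eta D .$$
By (3), $g^\eta_e(z)\ge f_e(p_e)-\langle p_e,z\rangle_w/\eta$. Moreover,
$$\int f_e(p_e)\,d\mu=\Psi_\eta(w)-\delta_\eta-\frac{d^2(x,w)}{2\lambda}.$$
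Combining these three relations with $\Psi_\eta(w)\ge M_\eta$, we obtain
$$G_\eta(z)\ge M_0-\varepsilon_\eta+\frac{2\langle x,z\rangle_w-d^2(x,w)}{2\lambda}.$$
The two forms of (3) now give, for all $z$,
$$G_\eta(z)\ge M_0-\varepsilon_\eta+\frac{c\,d^2(w_\eta,z)-d^2(x,z)}{2\lambda},\tag{7}$$
$$G_\eta(z)\ge M_0-\varepsilon_\eta+\frac{(c-1)d^2(x,w_\eta)+d^2(w_\eta,z)-d^2(x,z)}{2\lambda}.\tag{8}$$

*Step 3: $w_\eta\to y$ and $M_0=\Psi(y)$.* Fix $\eta$. The minorant $g_e^\eta$ of $f_e$ is $\Lambda$-Lipschitz with $\Lambda=2D/\eta$. Hence $f_e^\sigma\ge g_e^\eta-\Lambda^2\sigma/2$ for every $\sigma>0$. Evaluating at $w_\sigma$ and using (7),
$$M_0+\sigma\ge\Psi_\sigma(w_\sigma)\ge M_0-\varepsilon_\eta+\frac{c\,d^2(w_\eta,w_\sigma)}{2\lambda}-\frac{\Lambda^2\sigma}2 .$$
Thus $\limsup_{\sigma\downarrow0}d^2(w_\eta,w_\sigma)\le2\lambda\varepsilon_\eta/c$. Since $\varepsilon_\eta\to0$, the family $(w_\sigma)$ is Cauchy as $\sigma\downarrow0$. Let $w_0$ be its limit. For each $\eta$,
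$$\Psi_\eta(w_0)=\lim_{\sigma\downarrow0}\Psi_\eta(w_\sigma)\le\limsup_{\sigma\downarrow0}\Psi_\sigma(w_\sigma)\le M_0 .$$
So $\Psi(w_0)\le M_0\le\Psi(y)$. Since $y$ is the unique minimizer of $\Psi$, we get $w_0=y$ and $M_0=\Psi(y)$.

It follows that the right side of (8) converges uniformly to $\ell_{x,\lambda}$. Fix $\eta$ such that $G_\eta\ge\ell_{x,\lambda}-\varepsilon/2$.

*Step 4: finite rank.* Since $X$ is bounded and separable, there is a measurable map $e\mapsto p'_e$ with finitely many values and $\int d(p_e,p'_e)\,d\mu\le\varepsilon\eta/(4D)$. Put
$$g_e(z)=f_e(p_e)-\frac D\eta\,d(p_e,p'_e)+\frac{d^2(p'_e,z)-d^2(w,z)}{2\eta}.$$
This function has finite rank. Since $|d^2(p_e,z)-d^2(p'_e,z)|\le2D\,d(p_e,p'_e)$, we have
$$g^\eta_e-\frac{2D}{\eta}\,d(p_e,p'_e)\le g_e\le g_e^\eta\le f_e .$$
Integrating the first inequality finishes the proof. ∎

## 4. A deterministic product formula

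For $u,\alpha\in\mathbb R^K$, define
$$|u|_\circ=\max\Big\{\max_k|u_k|,\ \Big(\sum_{k<K}|u_{k+1}-u_k|^2\Big)^{1/2}\Big\},\qquad\|\alpha\|_*=\sup_{|u|_\circ\le1}\Big|\sum_k\alpha_ku_k\Big| .$$
The following properties are immediate.

* We have $|\sum_k\alpha_k|\le\|\alpha\|_*\le\sum_k|\alpha_k|$.
* Pointwise products satisfy $|uv|_\circ\le2|u|_\circ|v|_\circ$.
* Restricting $u$ to an interval of indices does not increase $|u|_\circ$.
* Extending $u$ by zeros at one end multiplies $|u|_\circ$ by at most $\sqrt2$.

Choose a countable dense set $Z\subset X$ with two further properties. The pairs $(v,F(v))$ with $v\in Z\cap\operatorname{dom}F$ are dense in the graph of $F|_{\operatorname{dom}F}$, and $J^F_\lambda Z\subset Z$ for every rational $\lambda>0$.

Fix one minorant from Lemma 1 for each $x\in Z$, each pair of rationals $\lambda,\varepsilon>0$, and each ball $B$ of integer radius. Let $\mathcal C$ be the family consisting of:

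* the coefficients of these minorants;
* the functions $f(\cdot,v)$ for $v\in Z\cap\operatorname{dom}F$;
* the function $a$.

This is a countable family of integrable functions. Let $E_0$ be the set of full measure on which all of them are finite.

A **schedule** is a finite list $(e_k,h_k)_{k=1}^K$ with $e_k\in E_0$ and $h_k>0$. Its times, and its iterates from a point $x$, are
$$t_0=0,\quad t_k=h_1+\dots+h_k,\qquad x_0=x,\quad x_k=J^{e_k}_{h_k}x_{k-1}.$$

**Theorem 2.** Consider a sequence of schedules with $t_K\le T$, along which $\max_kh_k\to0$ and
$$\big\|\big(h_k(\phi(e_k)-\bar\phi)\big)_{k\le K}\big\|_*\to0\qquad\text{for every }\phi\in\mathcal C.\tag{9}$$
Then $\max_{1\le k\le K}d(x_k,S_{t_k}x)\to0$ for every $x\in\overline{\operatorname{dom}F}$.

*Proof.* We suppress the index of the sequence of schedules. Unlabelled limits and $o(1)$ terms refer to that index.

*Step 1: a priori bounds.* Put $R=\max_{0\le k\le K}d(o,x_k)$ and $A=\sum_kh_ka(e_k)$. By (9), $A\le T\bar a+o(1)$. Sum (5) with $z=o$ and use (4). For every $l\le K$ this gives
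$$d^2(o,x_l)+c\sum_{k\le l}d^2(x_{k-1},x_k)\le d^2(o,x)+2A(2+R).\tag{10}$$
In particular $R^2\le d^2(o,x)+2A(2+R)$, so $R$ is bounded along the sequence. Hence all iterates lie in one ball $B$ of integer radius, and $\sum_kd^2(x_{k-1},x_k)$ is bounded.

*Step 2: averaging.* Let $\phi\in\mathcal C$, let $\psi$ be Lipschitz on $B$, and let $\chi:[0,T]\to\mathbb R$ have bounded variation. By Step 1 and the product inequality, the vectors $u_k=\mathbf 1_{k\le l}\,\chi(t_{k-1})\psi(x_k)$ have uniformly bounded norm $|u|_\circ$. So (9) gives
$$\max_{l\le K}\Big|\sum_{k\le l}h_k\,\chi(t_{k-1})\big(\phi(e_k)-\bar\phi\big)\psi(x_k)\Big|\to0.\tag{11}$$

*Step 3: comparison with the proximal iteration of $F$.* Fix $v\in Z\cap\operatorname{dom}F$ and rationals $\lambda\in(0,1]$ and $\varepsilon>0$. Put
$$N=\lfloor T/\lambda\rfloor+1,\qquad y_j=(J^F_\lambda)^jv\in Z\cap\operatorname{dom}F\quad(0\le j\le N).$$
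The values $F(y_j)$ are nonincreasing. Estimate (10) applies to this iteration with $A\le(T+1)\bar a$, so $d(o,y_N)$ is bounded independently of $\lambda$. By (4), there is $C=C(v,T)$, independent of $\lambda$, such that
$$F(v)-F(y_N)\le C.$$

For $1\le j\le N$, let $g^j$ be the chosen minorant for $(y_{j-1},\lambda,\varepsilon,B)$, and let $G^j=\int g_e^j\,d\mu$. By Lemma 1,
$$\frac{d^2(y_j,z)-d^2(y_{j-1},z)}{\lambda}\le2\big(G^j(z)-F(y_j)+\varepsilon\big)\quad\text{for }z\in B.\tag{12}$$

We interpolate squared distances in time, as in [1, Chapter 4]. Let
$$\theta_j(t)=(1-|t/\lambda-j|)^+\quad(0\le j\le N),\qquad\chi_j=\mathbf 1_{[(j-1)\lambda,\,j\lambda)}\quad(1\le j\le N).$$
Each family sums to $1$ on $[0,T]$. Define
$$\Phi(t,z)=\sum_j\theta_j(t)\,d^2(y_j,z),\qquad H(t,e,z)=\sum_j\theta_j(t)f_e(y_j)-\sum_j\chi_j(t)g^j_e(z),$$
and put $\bar H(t,z)=\int H(t,e,z)\,d\mu(e)$.

Apply (5) to the $k$-th step with test points $y_j$, and use $g_e^j\le f_e$ on $B$. This gives
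$$\Phi(t_{k-1},x_k)-\Phi(t_{k-1},x_{k-1})\le2h_kH(t_{k-1},e_k,x_k).\tag{13}$$
The function $H$ is a fixed finite sum of terms $\chi(t)\phi(e)\psi(z)$ as in Step 2. By (11), we may replace $H$ by $\bar H$ in the partial sums of (13), with an error that is $o(1)$ uniformly in the upper index.

Next, $\Phi$ is piecewise affine in $t$, and its right derivative $\partial_t^+\Phi$ is bounded on $[0,T]\times B$. At most $N$ of the intervals $(t_{k-1},t_k)$ contain a multiple of $\lambda$. Since $\max_k h_k\to0$,
$$\sum_k\big|\Phi(t_k,x_k)-\Phi(t_{k-1},x_k)-h_k\,\partial_t^+\Phi(t_{k-1},x_k)\big|\to0.\tag{14}$$

Finally, for $t\in[(j-1)\lambda,j\lambda)$ and $z\in B$, inequality (12) gives
$$\partial_t^+\Phi(t,z)+2\bar H(t,z)\le\rho(t)+2\varepsilon,\qquad\rho(t):=2\Big(j-\frac t\lambda\Big)\big(F(y_{j-1})-F(y_j)\big).\tag{15}$$
The function $\rho$ is nonnegative and piecewise affine, and $\int_0^{N\lambda}\rho=\lambda(F(v)-F(y_N))\le C\lambda$.

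Summing (13) and using (14) and (15), we obtain, uniformly in $l\le K$,
$$\Phi(t_l,x_l)\le d^2(v,x)+\sum_{k\le l}h_k\rho(t_{k-1})+2\varepsilon T+o(1)\le d^2(v,x)+C\lambda+2\varepsilon T+o(1).$$
Since $\Phi$ does not depend on $\varepsilon$, it follows that
$$\limsup\ \max_l\Phi(t_l,x_l)\le d^2(v,x)+C\lambda.$$

For $j=\lfloor t/\lambda\rfloor$, the number $\Phi(t,z)$ is a convex combination of $d^2(y_j,z)$ and $d^2(y_{j+1},z)$. Also $d^2(y_j,y_{j+1})\le2\lambda(F(y_j)-F(y_{j+1}))\le2C\lambda$. Hence
$$\limsup\ \max_{l\le K}d\big(x_l,y_{\lfloor t_l/\lambda\rfloor}\big)\le d(v,x)+3\sqrt{C\lambda}.\tag{16}$$

*Step 4: the limit.* Steps 1 and 3 also apply when every step uses $F$ itself. In that case take $g^j_e=G^j\le F$. Then $H=\bar H$, so no averaging hypothesis is needed. Apply this to $n$ equal steps, with total time chosen arbitrarily in $(0,T]$ for each $n$. We get
$$\limsup_{n\to\infty}\ \sup_{0<t\le T}d\big((J^F_{t/n})^nx,\ y_{\lfloor t/\lambda\rfloor}\big)\le d(v,x)+3\sqrt{C\lambda}.$$
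The right side can be made arbitrarily small by choosing first $v$ and then $\lambda$. So the sequence defining $S_tx$ is Cauchy, and $d(S_tx,y_{\lfloor t/\lambda\rfloor})$ satisfies the same bound. Together with (16),
$$\limsup\ \max_ld(x_l,S_{t_l}x)\le2d(v,x)+6\sqrt{C(v,T)\lambda}.$$
Let $\lambda\to0$, and then $v\to x$. ∎

## 5. Proof of Theorem A

**Lemma 3.** If $(\xi_i)$ is admissible and $\phi\in L^1(\mu)$, then almost surely
$$\frac1n\big\|(\phi(\xi_i)-\bar\phi)_{i\le n}\big\|_*\to0 .$$

*Proof.* The scalar strong law holds for integrable functions of $\xi_i$, by Birkhoff's theorem in the ergodic case and by Etemadi's theorem [10] in the pairwise independent case. Since $\|\cdot\|_*$ is at most the $\ell^1$ norm, the part $\phi\mathbf 1_{|\phi|>Q}$ contributes at most $2\int|\phi|\mathbf 1_{|\phi|>Q}\,d\mu$ to the upper limit. This tends to $0$ as $Q\to\infty$. So we may assume that $\alpha_i=\phi(\xi_i)-\bar\phi$ satisfies $|\alpha_i|\le M$.

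Write $W_n=\|(\alpha_i)_{i\le n}\|_*$. If $|u|_\circ\le1$ and $l\ge0$, summation by parts and the Cauchy–Schwarz inequality give
$$\Big|\sum_{i=1}^n(\alpha_{i+l+1}-\alpha_{i+l})u_i\Big|\le M(2+\sqrt n).$$
Hence, for every $q\ge1$, the moving averages $\beta_i=(\alpha_i+\dots+\alpha_{i+q-1})/q$ satisfy
$$W_n\le\sum_{i=1}^n|\beta_i|+qM(2+\sqrt n).\tag{17}$$

In the ergodic case, fix $q$. Birkhoff's theorem and (17) give $\limsup_n W_n/n\le\mathbb E|\beta_1|$ almost surely. By the mean ergodic theorem, $\mathbb E|\beta_1|\to0$ as $q\to\infty$.

In the pairwise independent case, $\mathbb E|\beta_i|\le M/\sqrt q$. Taking $q=\lceil n^{1/3}\rceil$ in (17) gives $\mathbb EW_n/n=O(n^{-1/6})$. This is summable along $n=2^j$, so $2^{-j}W_{2^j}\to0$ almost surely. Extension by zeros gives $W_n\le\sqrt2\,W_{2^j}$ for $2^{j-1}<n\le2^j$, and the claim follows. ∎

*Proof of Theorem A.* Let $\Omega_0$ be the event that every $\xi_i$ lies in $E_0$ and that the conclusion of Lemma 3 holds for all $\phi\in\mathcal C$. It has probability one, and it does not depend on $x$ or $T$.

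Fix an outcome in $\Omega_0$, and take arbitrary sequences $m_n\ge1$ and $T_n\in(0,T]$. Consider the schedule that runs through $\xi_1,\dots,\xi_n$ exactly $m_n$ times, with constant step $h=T_n/(nm_n)\le T/n$. Restricting a test vector $u$ to each pass shows that the norm in (9) is at most
$$m_nh\,\big\|(\phi(\xi_i)-\bar\phi)_{i\le n}\big\|_*\le\frac Tn\big\|(\phi(\xi_i)-\bar\phi)_{i\le n}\big\|_*\to0 .$$
Theorem 2 gives $d(P^{T_n}_{n,m_n}x,S_{T_n}x)\to0$. Since $(m_n)$ and $(T_n)$ were arbitrary, the convergence is uniform in $m$ and $t$. ∎

## 6. Proof of Theorem B

In a Hadamard space, proximal maps are nonexpansive [4, Chapter 2]. In particular $(e,z)\mapsto J^e_hz$ is jointly measurable. If $\varphi$ is $\Lambda$-Lipschitz, then (5) with $z=w$ and $c=1$ gives
$$d(J^\varphi_hw,w)\le h\Lambda.\tag{18}$$
The dependence caused by reusing samples is handled by the leave-one-out argument of algorithmic stability [7, 11].

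*Part 1.* Put $h=t/(nm)$, and let $x_0,\dots,x_{nm}$ be the iterates defining $P^t_{n,m}x$. By (18), $d(x,x_k)\le\frac tn\sum_{i\le n}L(\xi_i)$, which is square integrable. So all expectations below are finite.

Fix $q\ge1$ and define the deterministic points $u_k=(J^F_{h/q})^{qk}x$. The function $F$ is $\bar L$-Lipschitz, so $d(x,u_{nm})\le t\bar L$.

Suppose that step $k$ uses $\xi_i$. Apply (5) to this step, and also to the $q$ steps from $u_{k-1}$ to $u_k$, along which $F$ is nonincreasing:
$$d^2(x_k,u_{k-1})\le d^2(x_{k-1},u_{k-1})+2h\big(f_{\xi_i}(u_{k-1})-f_{\xi_i}(x_k)\big),$$
$$d^2(x_k,u_k)\le d^2(x_k,u_{k-1})+2h\big(F(x_k)-F(u_k)\big).$$
Adding these and taking expectations,
$$\mathbb Ed^2(x_k,u_k)-\mathbb Ed^2(x_{k-1},u_{k-1})\le2h\big(F(u_{k-1})-F(u_k)\big)+2h\,\mathbb E\big[(F-f_{\xi_i})(x_k)\big].\tag{19}$$

Let $x_k'$ be obtained from the first $k$ steps by deleting the $\lceil k/n\rceil$ steps that use the index $i$. Then $x'_k$ is independent of $\xi_i$, so $\mathbb E[(F-f_{\xi_i})(x'_k)]=0$. By (18) and nonexpansiveness,
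$$d(x_k,x'_k)\le\lceil k/n\rceil\,hL(\xi_i).$$
Since $F-f_{\xi_i}$ is $(\bar L+L(\xi_i))$-Lipschitz, it follows that
$$\mathbb E\big[(F-f_{\xi_i})(x_k)\big]\le2\lceil k/n\rceil\,h\|L\|_2^2 .$$
Now sum (19), using $\sum_{k\le nm}\lceil k/n\rceil=nm(m+1)/2$:
$$\mathbb Ed^2(x_{nm},u_{nm})\le2ht\bar L^2+2h^2nm(m+1)\|L\|_2^2\le\Big(2+\frac4m\Big)\frac{t^2\|L\|_2^2}n .$$
As $q\to\infty$ we have $u_{nm}\to S_tx$, which proves Part 1.

*Part 2.* We may assume $\|L\|_p>0$. For $Q>0$, let $\tilde P$ and $\tilde S$ be the product and the flow for the integrand $\mathbf 1_{L(e)\le Q}f_e$. Deleting steps as above gives
$$d(P^t_{n,m}x,\tilde P^t_{n,m}x)\le\frac tn\sum_{i\le n}L(\xi_i)\mathbf 1_{L(\xi_i)>Q}.$$
Letting $n\to\infty$ and using Theorem A, we get $d(S_tx,\tilde S_tx)\le t\int_{L>Q}L\,d\mu$. Part 1, applied to the truncated integrand, therefore yields
$$\mathbb E\,d(P^t_{n,m}x,S_tx)\le t\Big(\frac6n\int_{L\le Q}L^2\,d\mu\Big)^{1/2}+2t\int_{L>Q}L\,d\mu .$$
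The two integrals are at most $Q^{2-p}\|L\|_p^p$ and $Q^{1-p}\|L\|_p^p$ respectively. Take $Q=n^{1/p}\|L\|_p$, and note that $\sqrt6+2<5$.

*Optimality.* Take $X=E=\mathbb R$, $f_e(z)=ez$ and a symmetric law $\mu$. Then $S_tx=x$ and $P^t_{n,m}x=x-\frac tn\sum_{i\le n}\xi_i$ for every $m$.

For random signs, the mean square error is exactly $t^2/n$, which matches Part 1.

For Part 2, let $\xi_i=\pm n^{1/p}$ with probability $1/(2n)$ each, and $\xi_i=0$ otherwise. Then $\|L\|_p=1$. Exactly one of $\xi_1,\dots,\xi_n$ is nonzero with probability $(1-1/n)^{n-1}>1/3$. So the mean error is at least $tn^{1/p-1}/3$. ∎

## 7. Proofs of the corollaries

In this section $X$ is a Hadamard space, so $c=1$.

### Corollary C

A bounded sequence $(z_n)$ *converges weakly* to $z$ if $z$ minimizes $\limsup_kd(z_{n_k},\cdot)$ for every subsequence [4, Chapter 3]. By passing to subsequences, this implies
$$\liminf_n\big(d^2(y,z_n)-d^2(z,z_n)\big)\ge0\quad\text{for all }y\in X.\tag{20}$$
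*Mosco convergence* of $F_n$ to $F$ means:

* (i) $\liminf_n F_n(z_n)\ge F(z)$ whenever $z_n\to z$ weakly;
* (ii) every $z$ is the metric limit of a sequence $z_n$ with $F_n(z_n)\to F(z)$.

Work on the event $\Omega_0$. There, $\frac1n\sum_{i\le n}\phi(\xi_i)\to\bar\phi$ for all $\phi\in\mathcal C$. So the sample averages of each chosen minorant converge to its mean, uniformly on its ball.

Let $z_n\to z$ weakly. Take $x\in Z$ and a rational $\lambda>0$, and put $y=J^F_\lambda x$. Lemma 1 and (20) give
$$\liminf_nF_n(z_n)\ge\liminf_n\ell_{x,\lambda}(z_n)\ge F^\lambda(x)-\frac{\sup_n|d^2(z,z_n)-d^2(x,z_n)|}{2\lambda},$$
where $F^\lambda$ is the Moreau envelope of $F$. Letting $x\to z$ and then $\lambda\to0$ proves (i).

If $F(z)=\infty$, then (i) shows that the constant sequence satisfies (ii). Otherwise, choose $v_j\in Z\cap\operatorname{dom}F$ with $v_j\to z$ and $F(v_j)\to F(z)$. Since $F_n(v_j)\to F(v_j)$ for each $j$, the sequence $z_n=v_{j(n)}$ satisfies (ii) when $j(n)\to\infty$ slowly enough.

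Finally, Mosco convergence of convex lsc functions on a Hadamard space implies pointwise convergence of their proximal maps [5, Theorem 4.1]. ∎

### Corollary D

First let $(Y_i)$ be admissible, with a law $\mu$ of finite first moment. After completing the measures, take
$$E=X,\qquad f_e(z)=\tfrac12\big(d^2(z,e)-d^2(o,e)\big).$$
Condition (I) holds, since $f_e(o)=0$ and $f_e(z)\ge-d(o,e)\,d(o,z)$. By definition, the barycenter $\beta$ of $\mu$ minimizes $F$. Hence $S_t\beta=\beta$.

The point $J^e_hz$ lies at fraction $h/(1+h)$ of the geodesic from $z$ to $e$. Therefore $s_k=J^{Y_k}_{1/(k-1)}s_{k-1}$. By convexity of the metric, the map $J^{Y_k}_{1/(k-1)}$ is $(1-1/k)$-Lipschitz. So the composition $U_{n,l}$ of these maps over $n<k\le l$ is $(n/l)$-Lipschitz.

Consider the schedules $(Y_k,1/(k-1))_{n<k\le2n}$. They have total time at most $1$ and steps at most $1/n$. The vector $(n/(k-1))_{n<k\le2n}$ has $|\cdot|_\circ\le1$. By the product inequality and extension by zeros, the norm in (9) is at most
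$$\frac3n\big\|(\phi(Y_k)-\bar\phi)_{k\le2n}\big\|_* .$$
This tends to $0$ almost surely by Lemma 3. Theorem 2 then gives
$$\delta_n:=\max_{n\le l\le2n}d(U_{n,l}\beta,\beta)\to0 .$$
Since $s_l=U_{n,l}s_n$, we have
$$d(s_l,\beta)\le\frac nl\,d(s_n,\beta)+\delta_n\qquad(n\le l\le2n).$$
Taking $n=2^j$ and $l=2n$ shows that $s_{2^j}\to\beta$. The same inequality then gives $s_l\to\beta$. This proves Part 1, and also the stationary ergodic case of Part 2.

For general $\tau$, let $\nu$ be the law of $(Y_i)$ on the Polish space $X^{\mathbb N}$. Let $\mathcal A\subset X^{\mathbb N}$ be the Borel set of sequences with the following two properties:

* the empirical measures converge weakly to a probability measure $\pi$ with finite first moment;
* the inductive means converge to the barycenter of $\pi$.

Almost every ergodic component of the shift-invariant measure $\nu$ has a marginal with finite first moment. Each such component gives $\mathcal A$ full measure, by the ergodic case and by Birkhoff's theorem applied to a countable convergence-determining family. Hence $\nu(\mathcal A)=1$.

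Birkhoff's theorem on $\Omega$ identifies $\pi$ almost surely with the conditional law of $Y$ given $\mathcal I$. The barycenter of this law is $\mathbb E[Y\mid\mathcal I]$. Indeed, for $Y\in L^2$ it is the $\mathcal I$-measurable variable closest to $Y$ in $L^2$, which is Sturm's definition. Both constructions are $L^1$-contractions [20, 21], so they agree on $L^1$. ∎

## 8. Two examples on the hypotheses

**Condition (I) is necessary for linear integrands.** Let $X=E=\ell^2$ and $f_e(z)=e\cdot z$, and let $(\xi_i)$ be i.i.d. Then (I) is equivalent to $\mathbb E\|\xi_1\|<\infty$. If it fails, the Borel–Cantelli lemma gives $\limsup_n\|\xi_n\|/n=\infty$. So $P^t_{n,m}x=x-\frac tn\sum_{i\le n}\xi_i$ diverges almost surely.

This can happen even when $f(\cdot,z)$ is integrable for every $z$ and $F\equiv0$. For example, let $\xi_1$ equal $\pm k$ times the $k$-th basis vector, each with probability proportional to $k^{-2}$.

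**Equidistribution cannot replace (9).** Let $X=\mathbb R^2$, and let $E$ be the unit circle with uniform measure. Put $f_e(z)=-e\cdot z$ for $z\in\mathbb Re$, and $f_e(z)=\infty$ otherwise. Then (I) holds, $\operatorname{dom}F=\{0\}$, and $J^e_hz=(e\cdot z+h)e$.

The sequence $e_k=(\cos k^{1/3},\sin k^{1/3})$ is equidistributed, by Fejér's theorem [12, Chapter 1]. Nevertheless,
$$\big|J^{e_n}_{t/n}\circ\dots\circ J^{e_1}_{t/n}(0)\big|\ge t\prod_{k\ge1}\cos\big((k+1)^{1/3}-k^{1/3}\big)>0$$
for every $n$, because the increments of the angle are square summable. So these products do not converge to $S_t0=0$.
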